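# A rank-one proof of the Bruzzo–Maciocia theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Maciocia identified the Hilbert schemes of points of a reflexive K3 surface with moduli spaces of Gieseker stable bundles. We deduce both directions of this identification from one short lemma. The transform of an ideal sheaf is stable because a destabilizing sequence would express the ideal sheaf, which has rank one, as an extension of two sheaves of positive rank. We also verify directly the properties of the Fourier–Mukai kernel that the original proof quotes.

## 1. Introduction

We work over $\mathbb C$. The Mukai vector of a sheaf $F$ on a K3 surface is $v(F)=(\operatorname{rk}F,\,c_1(F),\,\chi(F)-\operatorname{rk}F)$. For an ample class $h$, let $M_h(v)$ be the moduli space of Gieseker stable sheaves with Mukai vector $v$. Semistable and $\mu$-semistable sheaves are understood to be torsion-free.

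A polarized K3 surface $(X,H)$ is *reflexive* if it carries a divisor $\ell$ with
$$H^2=2,\qquad \ell^2=-12,\qquad H\cdot\ell=0,\qquad H^0(\mathcal O(\ell+2H))=0 .$$
Put $\hat H=2\ell+5H$ and $\hat\ell=-5\ell-12H$. As in [BM], $\hat H$ is a polarization of $X$. Its ampleness is part of the setting, since it is needed to define the moduli space below (see the remark at the end of §3).

**Theorem 1** (Bruzzo–Maciocia [BM, Theorem 0.1]). *For every $n\ge1$ there is an isomorphism of varieties*
$$\operatorname{Hilb}^n(X)\;\cong\;M_{\hat H}(1+2n,\,-n\hat\ell,\,1-3n).$$
*Every sheaf in this moduli space is locally free, and none is $\mu$-stable.*

### Earlier proofs

The proof in [BM] uses the Fourier–Mukai transform of Bartocci, Bruzzo and Hernández Ruipérez [BBH]. It studies extensions of the bundles in the universal family by means of the Bogomolov inequality. It then proves that the transform of an ideal sheaf is stable by a case analysis of a destabilizing subsheaf. Surjectivity takes two further arguments: one shows that the inverse transform is a sheaf, and one removes its torsion using a formula for the degree of a transform.

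Yoshioka [Y, §3] proved a general theorem on preservation of twisted semistability in twisted degree zero, and explained how it relates to Theorem 1 by dualizing. His proof uses polarizations on both surfaces, stability of the kernel along both factors, and preservation of twisted degree. It transfers first $\mu$-semistability and then twisted semistability.

Huybrechts [H2] showed that such transforms identify suitable tilted hearts. Lo [L] used this to extend the correspondence to stacks of complexes and of $\mu$-semistable bundles. That extension does not itself single out the Gieseker stable bundles. Maciocia [Ma] gave a direct construction of the kernel, and refers to [BM] for the application to Hilbert schemes.

### What is new

The new step is the proof of stability (Step 2 in §2). We work with the condition that a sheaf has no nonzero map to any bundle of the universal family. In a destabilizing sequence this condition holds for *both* the subsheaf and the quotient. The lemma that gives surjectivity therefore also gives stability, by counting ranks.

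This removes the case analysis, the Bogomolov inequality, the formulas for the Chern character and degree of a transform, and twisted stability. The argument of §2 uses no polarization and no notion of stability on the source surface.

The lemma itself uses known ideas. The Jordan–Hölder finiteness argument appears in [BM, Lemma 2.5], and the passage from the two vanishing statements to a torsion-free transform appears in [Y, §3]. We give a full proof.

Section 2 replaces the whole proof in [BM] and starts from three facts about the kernel that [BM] takes from [BBH]. Section 3 reproves those facts. A reader who accepts the background of [BM] can skip it.

## 2. The proof

Let $X,Y$ be projective K3 surfaces and let $h$ be an ample class on $Y$. Degrees and stability refer to $h$. Let $\mathcal Q$ be a vector bundle of rank $r$ on $X\times Y$, and let $p,q$ be the projections. Put
$$Q_x=\mathcal Q|_{\{x\}\times Y},\qquad \Psi=Rq_*\bigl(p^*(-)\otimes\mathcal Q\bigr)[1]\colon D^b(X)\to D^b(Y).$$
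Thus $\Psi(\mathcal O_x)=Q_x[1]$. Assume that

* **(a)** each $Q_x$ is $\mu$-stable of degree $0$;
* **(b)** $\Psi$ is an equivalence;
* **(c)** $\Psi(\mathcal O_X)\cong\mathcal O_Y$.

**Theorem 2.** *Let $n\geq1$ and $v_n=v(\mathcal O_Y)+n\,v(Q_x)$. Then $W\mapsto\Psi(I_W)$ is an isomorphism $\operatorname{Hilb}^n(X)\to M_h(v_n)$. Every Gieseker semistable sheaf with Mukai vector $v_n$ is Gieseker stable and locally free, and is not $\mu$-stable.*

In the setting of Theorem 1 there is such a kernel with $Y=X$, $h=\hat H$ and $v(Q_x)=(2,-\hat\ell,-3)$; see §3. Then $v_n=(1+2n,-n\hat\ell,1-3n)$, so Theorem 2 gives Theorem 1.

By (b) and (c), $\chi(Q_x)=-\chi(\mathcal O_X,\mathcal O_x)=-1$. Hence a sheaf $F$ with $v(F)=v_n$ has degree $0$ and satisfies
$$\frac{\chi(F)}{\operatorname{rk}F}=\frac{2-n}{1+rn}>-\frac1r=\frac{\chi(Q_x)}{\operatorname{rk}Q_x}.\tag{1}$$

Call a nonzero sheaf $F$ on $Y$ **good** if it is $\mu$-semistable of degree $0$ and $\operatorname{Hom}(F,Q_x)=0$ for all $x\in X$. There are two immediate sources of good sheaves.

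* **(G1)** A Gieseker semistable sheaf of degree $0$ with $\chi/\operatorname{rk}>-1/r$ is good. Indeed, a semistable sheaf has no nonzero map to a semistable sheaf with smaller reduced Hilbert polynomial [HL, Proposition 1.2.7].
* **(G2)** A nonzero torsion-free quotient of degree $0$ of a good sheaf is good.

**Lemma.** *If $F$ is good, then $K=\Psi^{-1}(F)$ is a torsion-free sheaf of positive rank.*

*Proof.* First, the set $\Sigma=\{x:\operatorname{Hom}(Q_x,F)\neq0\}$ is finite. To see this, filter $F$ with torsion-free $\mu$-stable factors $F_j$ of degree $0$. If $x\in\Sigma$, then $Q_x$ has a nonzero map to some $F_j$. By $\mu$-stability this map is an isomorphism outside a finite set, so $Q_x\cong F_j^{**}$. By (b) the $Q_x$ are pairwise non-isomorphic, so each $j$ accounts for at most one $x$.

Next, (b) gives
$$\operatorname{Hom}(K,\mathcal O_x[i])=\operatorname{Ext}^{i+1}(F,Q_x).$$
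Since $F$ is good, this vanishes unless $i=0$ or $1$. For $i=1$ it is Serre dual to $\operatorname{Hom}(Q_x,F)$, so it vanishes for $x\notin\Sigma$.

The dimension of the left side is the rank of the term $P^{-i}$ in a minimal free resolution of the complex $K_x$ over the local ring $\mathcal O_{X,x}$. So this resolution has the form $P^{-1}\to P^0$, with $P^{-1}=0$ for $x\notin\Sigma$. Thus $\mathcal H^{-1}(K)$ is torsion-free and supported on $\Sigma$, hence zero. Therefore $K$ is a sheaf, locally free outside $\Sigma$.

If $K$ had torsion, it would contain some $\mathcal O_x$. But $\operatorname{Hom}(\mathcal O_x,K)=\operatorname{Hom}(Q_x[1],F)=0$. Finally, $K\ne0$ because $F\neq0$. ∎

### Proof of Theorem 2

**Step 1. For $W\in\operatorname{Hilb}^n(X)$, the object $F_W=\Psi(I_W)$ is a good vector bundle.**

The sheaf $\mathcal O_W$ is an iterated extension of $n$ sheaves $\mathcal O_x$. So $Q_W=\Psi(\mathcal O_W)[-1]$ is an iterated extension of $n$ bundles $Q_x$. Apply $\Psi$ to the triangle $\mathcal O_W[-1]\to I_W\to\mathcal O_X$. By (c), $F_W$ is a sheaf and fits into an exact sequence
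$$0\to Q_W\to F_W\to\mathcal O_Y\to0 .$$
Hence $F_W$ is locally free with Mukai vector $v_n$. It is $\mu$-semistable of degree $0$ and is not $\mu$-stable. Moreover
$$\operatorname{Hom}(F_W,Q_x)=\operatorname{Hom}(I_W,\mathcal O_x[-1])=0 .$$

**Step 2. $F_W$ is Gieseker stable.**

Suppose not. Let $G$ be the first term of the Harder–Narasimhan filtration of $F_W$ or, if $F_W$ is Gieseker semistable, of a Jordan–Hölder filtration. Then $G$ is Gieseker semistable, its reduced Hilbert polynomial is at least that of $F_W$, and $F_W/G$ is nonzero and torsion-free.

Since $F_W$ is $\mu$-semistable, $\deg G=0$. So $\chi(G)/\operatorname{rk}G>-1/r$ by (1). Thus $G$ is good by (G1), and $F_W/G$ is good by (G2). Rank is additive in triangles, so the Lemma gives
$$1=\operatorname{rk}I_W=\operatorname{rk}\Psi^{-1}(G)+\operatorname{rk}\Psi^{-1}(F_W/G)\ge2,$$
a contradiction.

**Step 3. Every Gieseker semistable $F$ with $v(F)=v_n$ is isomorphic to $F_W$ for a unique $W$.**

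By (1) and (G1), $F$ is good, so $K=\Psi^{-1}(F)$ is a torsion-free sheaf. A Fourier–Mukai equivalence induces an isomorphism on rational cohomology that is compatible with Mukai vectors [H1, §5.2]. By Step 1 this isomorphism sends $v(I_W)=(1,0,1-n)$ to $v_n$. Hence $v(K)=(1,0,1-n)$.

It follows that $K^{**}\cong\mathcal O_X$, and the inclusion $K\subset K^{**}$ identifies $K$ with the ideal of a unique subscheme $W$ of length $n$.

**Step 4. The bijection $W\mapsto F_W$ is an isomorphism of varieties.**

Let $S=\operatorname{Hilb}^n(X)$. On $S\times X\times Y$, tensor the pullbacks of the universal ideal sheaf and of $\mathcal Q$. The result is flat over $S\times Y$. Its cohomology on the fibre over $(W,y)$ computes the derived fibre of $F_W[-1]$ at $y$, so by Step 1 it lies in degree $1$ only. By cohomology and base change, its first direct image is a vector bundle on $S\times Y$ that restricts to $F_W$ on $\{W\}\times Y$.

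This family defines a morphism $S\to M_h(v_n)$, which is bijective by Steps 2 and 3. The source is smooth and irreducible [F], and the target is smooth [Mu]. A bijective morphism of smooth complex varieties is an isomorphism, by Zariski's main theorem. ∎

## 3. The kernel

We now verify (a)–(c) in the setting of Theorem 1. The extension (3) below comes from [BBH, Proposition 7] and [Ma], and the check of (a) is a variant of the argument in [BBH, Lemma 3]. No result from these papers is assumed.

Put $E=\ell+2H$. We use only that $H$ and $\hat H$ are ample and that
$$\hat H=H+2E,\qquad H^2=\hat H^2=2,\qquad E^2=-4,\qquad E\cdot H=4,\qquad E\cdot\hat H=-4.\tag{2}$$
These conditions are symmetric under $(H,\hat H,E)\mapsto(\hat H,H,-E)$. They show that neither $E$ nor $-E$ is effective. Since $\chi(\mathcal O(\pm E))=0$, all cohomology of $\mathcal O(\pm E)$ vanishes.

**Construction.** Let $\Delta\subset X\times X$ be the diagonal and let $L=\mathcal O(E)\boxtimes\mathcal O(-E)$. Both $L|_\Delta$ and the determinant of the normal bundle of $\Delta$ are trivial, so $\mathcal Ext^1(L\otimes I_\Delta,\mathcal O)\cong\mathcal O_\Delta$. The sheaf $\mathcal Hom(L\otimes I_\Delta,\mathcal O)=L^{-1}$ has no cohomology. Therefore
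$$\operatorname{Ext}^1(L\otimes I_\Delta,\mathcal O)=H^0(\mathcal O_\Delta).$$
The class $1$ generates $\mathcal Ext^1$ at every point, so the corresponding extension is locally free (Serre's construction). Twisting it gives a rank two bundle $\mathcal Q$ with
$$0\to\mathcal O(-H)\boxtimes\mathcal O(\hat H+E)\to\mathcal Q\to\bigl(\mathcal O(E-H)\boxtimes\mathcal O(\hat H)\bigr)\otimes I_\Delta\to0.\tag{3}$$
Since $I_\Delta$ is flat over each factor, (3) restricts to
$$0\to\mathcal O(\hat H+E)\to Q_x\to I_x(\hat H)\to0.\tag{4}$$
Thus $c_1(Q_x)=2\hat H+E=-\hat\ell$, which has $\hat H$-degree $0$. Also $\chi(Q_x)=-3+2=-1$, so $v(Q_x)=(2,-\hat\ell,-3)$.

**Proof of (a).** Suppose that $N\subset Q_x$ is a saturated invertible subsheaf with $N\cdot\hat H\ge0$. Since $(\hat H+E)\cdot\hat H=-2$, the map $N\to I_x(\hat H)$ is nonzero. So $N=\mathcal O(\hat H-D)$, where $D$ is a nonzero effective divisor and $d=D\cdot\hat H\in\{1,2\}$. The bundle $Q_x\otimes N^{-1}$ has a section with finitely many zeros, so (4) gives
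$$0\le c_2(Q_x\otimes N^{-1})=D^2+D\cdot E+1.\tag{5}$$
From $0<D\cdot H=d-2D\cdot E$ we get $D\cdot E\le0$. Since $D^2$ is even, (5) then gives $D^2\ge0$.

The integral class $B=\hat H-(2/d)D$ has $B\cdot\hat H=0$ and $B^2=-2+4D^2/d^2\ge-2$. By Riemann–Roch, $\mathcal O(B)$ or $\mathcal O(-B)$ has a nonzero section, which forces $B=0$. Then $D=(d/2)\hat H$, and the right side of (5) equals $d^2/2-2d+1<0$. This is a contradiction.

**Proof of (b).** We use the criterion of Bondal–Orlov and Bridgeland [Br, Theorem 1.1]. For K3 surfaces it says that $\Psi$ is an equivalence if each $Q_x$ is simple and $\operatorname{Ext}^i(Q_x,Q_{x'})=0$ for all $i$ whenever $x\ne x'$.

By (4) and $H^0(\mathcal O(-E))=0$, the bundle $Q_x(-\hat H-E)$ has a unique nonzero section up to scalars, and this section vanishes exactly at $x$. So the $Q_x$ are pairwise non-isomorphic. By (a) they are simple. For $x\neq x'$, (a) and Serre duality give $\operatorname{Hom}(Q_x,Q_{x'})=\operatorname{Ext}^2(Q_x,Q_{x'})=0$. Finally $\chi(Q_x,Q_{x'})=-\hat\ell^{\,2}-12=0$, so $\operatorname{Ext}^1$ vanishes too.

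**Proof of (c).** Put $Q^y=\mathcal Q|_{X\times\{y\}}$. By (3), its dual $(Q^y)^*\cong Q^y(2H-E)$ is an extension
$$0\to\mathcal O(H-E)\to(Q^y)^*\to I_y(H)\to0 .$$
This is (4) after the symmetry of (2). The proof of (a) therefore shows that $(Q^y)^*$, and hence $Q^y$, is $\mu$-stable of degree $0$ with respect to $H$. Both have $\chi=-1$. So $h^0(Q^y)=h^2(Q^y)=0$ and $h^1(Q^y)=1$ for all $y$, and $\Psi(\mathcal O_X)$ is a line bundle.

Pushing forward (3) and using $[I_\Delta]=[\mathcal O]-[\mathcal O_\Delta]$, we find
$$\begin{aligned}-c_1(\Psi(\mathcal O_X))&=\chi(\mathcal O(-H))\,(\hat H+E)+\chi(\mathcal O(E-H))\,\hat H-(E-H+\hat H)\\&=3(\hat H+E)-3\hat H-3E=0.\end{aligned}$$
Hence $\Psi(\mathcal O_X)$ is trivial. This proves (a)–(c), and with them Theorem 1. ∎

**Remark on the polarization** (not used above). The class $\hat H$ is ample when $X$ has no $(-2)$-curve of $H$-degree at most $2$ [BBH, §4]. Our proof covers every case in which it is ample. Ampleness does not follow from $H^0(\mathcal O(\ell+2H))=0$ alone, so it must be read as part of the statement of Theorem 1.

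For an example, take a K3 surface whose Picard lattice has a basis $A,E,C$ with
$$A^2=6,\quad E^2=-4,\quad C^2=-2,\quad E\cdot C=-1,\quad A\cdot E=A\cdot C=0 .$$
Such a surface exists, because every even lattice of signature $(1,2)$ is the Picard lattice of a K3 surface [Mo, Corollary 2.9]. After a sign change and reflections, we may assume that $A$ is nef and $C$ is effective. The only $(-2)$-classes in $A^\perp$ are $\pm C$. So $C$ is the only irreducible curve orthogonal to $A$, and $E$ is not effective.

Any other $(-2)$-curve $D$ has $a=D\cdot A\ge6$, and the Hodge index theorem gives $(D\cdot E)^2\le8+2a^2/3<a^2$. Thus $H=A-E$ is ample, and $\ell=E-2H$ makes the surface reflexive. But $\hat H\cdot C=-1$.

## References

[BBH] C. Bartocci, U. Bruzzo, D. Hernández Ruipérez, *A Fourier–Mukai transform for stable bundles on K3 surfaces*, J. Reine Angew. Math. 486 (1997); arXiv:alg-geom/9405006.

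[BM] U. Bruzzo, A. Maciocia, *Hilbert schemes of points on some K3 surfaces and Gieseker stable bundles*, Math. Proc. Cambridge Philos. Soc. 120 (1996); arXiv:alg-geom/9412014.

[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999), 25–34.

[F] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968), 511–521.

[H1] D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press, 2006.

[H2] D. Huybrechts, *Derived and abelian equivalence of K3 surfaces*, J. Algebraic Geom. 17 (2008); arXiv:math/0604150.

[HL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[L] J. Lo, *On some moduli of complexes on K3 surfaces*, arXiv:1203.1558.

[Ma] A. Maciocia, *Rank two Fourier–Mukai transforms for K3 surfaces*, arXiv:1608.04786.

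[Mo] D. Morrison, *On K3 surfaces with large Picard number*, Invent. Math. 75 (1984), 105–121.

[Mu] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984), 101–116.

[Y] K. Yoshioka, *Twisted stability and Fourier–Mukai transform*, arXiv:math/0106118.

Section and statement numbers for [BBH], [BM] and [Y] refer to the arXiv versions.
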